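\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Embeddability of strongly pseudoconvex boundaries]
{A direct proof of the embeddability of some strongly pseudoconvex boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Marinescu--Yeganefar embedding theorem for the
compact strongly pseudoconvex boundary of a Hermitian manifold whose
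$\db$-Laplacian is Fredholm on $(0,1)$-forms. The embedding is constructed
on the given manifold, without filling the boundary or extending the complex
structure across it. The metric need not be complete.
\end{abstract}

\maketitle

\section{Introduction}

A compact strongly pseudoconvex CR manifold is called embeddable if it is CR
isomorphic to a submanifold of some $\C^N$. In real dimension five or more
this is always the case, by Boutet de Monvel \cite{Bo}. In dimension three
it can fail, as Rossi's example \cite{Ro} shows, and one has to look for
sufficient conditions. Marinescu and Yeganefar found such a condition for the
boundary of a possibly non-compact complex manifold
(see Definition \ref{bdy}).

\begin{theorem}[{\cite[Theorem 1.1]{MY}}]\label{MY}
Let $M$ be a complex manifold of dimension $n\geqslant2$ whose boundary is
compact and strongly pseudoconvex. If $\Int M$ carries a complete Hermitian
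metric for which $\square=(\db+\db^*)^2$ is Fredholm on square integrable
$(0,1)$-forms, then $\partial M$ is embeddable.
\end{theorem}

The proof in \cite{MY} starts by putting a new complete metric and a weight
on a smaller domain. The Bochner--Kodaira formula shows that the weighted
Laplacian is still Fredholm, and this gives holomorphic functions which blow
up at boundary points of that domain. Four further results are then invoked:
the separation of points on a collar \cite{MD}, the filling of the collar by
a Stein space \cite{AS}, the extension of this space beyond $\partial M$
\cite{He}, and the embedding theorem for Stein spaces \cite{Na}.

Our purpose is to give a proof which needs none of these steps. It yields a
slightly stronger statement, in which $\db$ has its maximal domain and
$\db^*$ is the Hilbert space adjoint.

\begin{theorem}\label{main}
Let $M$ be a complex manifold of dimension $n\geqslant2$ whose boundary is
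compact and strongly pseudoconvex. Suppose that $\square$ is Fredholm in
bidegree $(0,1)$ for some Hermitian metric $g$ on $\Int M$, complete or not.
Then there is a smooth map $F:M\to\C^N$, holomorphic on $\Int M$, whose
restriction to $\partial M$ is a CR embedding.
\end{theorem}

We solve $\db$ on small convex domains along $\partial M$, use the Green
operator of $g$ away from $\partial M$, and patch by a partition of unity.
One integration by parts shows that the error is a compact operator, although
$M$ need not be compact. It follows that almost holomorphic functions are
close to holomorphic ones, and this suffices to embed $\partial M$. Besides
basic functional analysis, the Sobolev and Rellich lemmas and interior
elliptic regularity, we use a single result: Kohn's solution of $\db$ on a
strongly convex domain of $\C^n$ (Theorem \ref{Kohn}).

Two of these ideas are classical. Solving $\db$ up to a compact, regularizing
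error is a standard device in the theory of integral formulas; see Range
\cite{Ra}, Henkin--Leiterer \cite{HL} and
Br\"onnle--Laurent-Thi\'ebaut--Leiterer \cite{BLL}. For related
local-to-global results in $L_2$, see {\O}vrelid--Ruppenthal \cite{OR}.
Deducing an embedding from a closed range property, by correcting exponential
peak functions, goes back to \cite{Bo} (see also Kohn \cite{K2}). We follow
the version of Brumberg and Leiterer \cite[\S4]{BL}, who work at interior
points and take the closed range as a hypothesis. What is added here is the
passage from the Fredholm property of an arbitrary interior metric to a
closed range property in $C^\infty$ up to the boundary.

The plan is the following. In \S2 we draw a compactness property from the
Hodge decomposition. In \S3 we prove Theorem \ref{main}, and with it Theorem
\ref{MY}. In \S4, which is not needed for these theorems, we treat the
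variant of the hypothesis that occurs in the applications in \cite{MY}.

\section{Hodge decomposition and compactness}

Let $(X,g)$ be a Hermitian manifold without boundary. We write $L_2^{0,q}$
for the square integrable $(0,q)$-forms and $W^s$, $s\geqslant0$, for the
$L_2$-Sobolev spaces. The domain of $\db$ consists of all $L_2$ forms whose
$\db$, in the sense of distributions, is in $L_2$. Its Hilbert space adjoint
$\db^*$ is a restriction of the formal adjoint $\vartheta$, and
$\square=\db\db^*+\db^*\db$ is self-adjoint.

The operator $\db+\vartheta$ is elliptic of order one on
$\bigoplus_q\Lambda^{0,q}$. Interior regularity and Rellich's lemma therefore
give the following two facts.
\begin{enumerate}
\item[(E1)] If $w\in L_{2,\rm loc}$ and
$(\db+\vartheta)w\in W^s_{\rm loc}$, then $w\in W^{s+1}_{\rm loc}$.
\item[(E2)] If $w_k$ and $(\db+\vartheta)w_k$ tend weakly to $0$ in $L_2$,
then $w_k\to0$ in $L_2$ norm on every compact set.
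\end{enumerate}

\begin{lemma}\label{hodge}
Suppose that $\square$ is Fredholm in bidegree $(0,1)$. There are bounded
linear operators $S:L_2^{0,1}\to L_2^{0,0}$ and $P:L_2^{0,1}\to L_2^{0,1}$
with $\alpha=\db S\alpha+P\alpha$ for all $\alpha\in L_2^{0,1}$, and with the
following properties.
\begin{enumerate}
\item[(a)] If $\alpha$ and $\db\alpha$ are in $W^s_{\rm loc}$, then $S\alpha$
and $P\alpha$ are in $W^{s+1}_{\rm loc}$.
\item[(b)] Let $\alpha_k$ and $\db\alpha_k$ tend weakly to $0$ in $L_2$, and
let all $\db\alpha_k$ be supported in one compact set. Then $S\alpha_k\to0$
in $L_2$ norm on compact sets, and $P\alpha_k\to0$ in $L_2$ norm on the whole
of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By hypothesis, the orthogonal projection $H$ onto the kernel of $\square$ has
finite rank, and there is a bounded operator $G$, with values in the domain
of $\square$, such that $I=H+\square G$. Put $u=\db^*G\alpha$ and
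$b=\db G\alpha$. Then
\[
\alpha=H\alpha+\db u+\db^*b,\qquad
\norm{u}^2+\norm{b}^2=\langle\square G\alpha,G\alpha\rangle
\leqslant\norm{G}\,\norm{\alpha}^2,
\]
and the three summands of $\alpha$ are mutually orthogonal. Hence $b$,
$S\alpha:=u$ and $P\alpha:=H\alpha+\db^*b$ are bounded linear functions of
$\alpha$. As distributions,
\begin{equation}\label{ell}
(\db+\vartheta)(u+b)=\alpha-H\alpha,\qquad
(\db+\vartheta)P\alpha=\db\alpha .
\end{equation}
The harmonic form $H\alpha$ is smooth, so (a) follows from (E1).

In the situation of (b), the first equation of \eqref{ell} and (E2) show that
$u_k\to0$ and $b_k\to0$ in $L_2$ on compact sets. By orthogonality,
\begin{equation}\label{key}
\norm{P\alpha_k}^2
=\norm{H\alpha_k}^2+\langle\alpha_k,\db^*b_k\rangle
=\norm{H\alpha_k}^2+\langle\db\alpha_k,b_k\rangle .
\end{equation}
The first term tends to $0$ because $H$ has finite rank. So does the second,
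because the $\db\alpha_k$ are bounded in $L_2$ and supported in a fixed
compact set.
\end{proof}

\section{Embedding of the boundary}

This section contains the proof of Theorem \ref{main}. After some local
preliminaries, we solve $\db$ on $M$ up to a compact error in Lemma
\ref{param}. Lemma \ref{approx} then turns almost holomorphic functions into
holomorphic ones, and we apply it to peak functions.

We use the same class of manifolds as \cite[Definition 3.1]{MY}.

\begin{definition}\label{bdy}
Let $M$ be a smooth $2n$-manifold with boundary, with a complex structure on
$\Int M=M\sm\partial M$. We say that $\partial M$ is strongly pseudoconvex if
each of its points has a neighborhood in $M$ which is mapped
diffeomorphically, and biholomorphically in the interior, onto a relatively
open subset of the closure of a smoothly bounded strongly pseudoconvex domain
in $\C^n$.
\end{definition}

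The complex structure $J$ then extends smoothly to $M$, and the CR structure
of $\partial M$ is its restriction to $T\partial M\cap J\,T\partial M$.
Compact subsets of $M$ may meet $\partial M$, and the spaces $C^\infty(M)$
and $W^s_{\rm loc}(M)$ always refer to regularity up to the boundary. Thus
$\bigcap_sW^s_{\rm loc}(M)=C^\infty(M)$. We give $C^\infty(M)$ the topology
of uniform convergence of all derivatives on compact subsets of $M$, and
denote by $A(M)$ the closed subspace of functions holomorphic on $\Int M$.

The following local description, a form of Narasimhan's lemma, is well known.

\begin{lemma}\label{patch}
Every $p\in\partial M$ has a compact neighborhood in $M$ which is identified,
by a smooth chart $z$ holomorphic in the interior, with the closure of a
bounded strongly convex domain $D\subset\C^n$ with smooth boundary. We can
arrange that $z(p)=0$ and $\re z_n<0$ on $\overline D\sm\{0\}$.
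\end{lemma}

\begin{proof}
In a chart centered at $p$, write $M$ as $\{\rho\leqslant0\}$, with $\rho$
strictly plurisubharmonic and $d\rho(0)\ne0$. Taking the Levi polynomial of
$\rho$ as the last coordinate, we get $\rho=\re z_n+L(z)+O(|z|^3)$, where $L$
is a positive definite Hermitian form. Choose a closed ball $B$ about $0$ so
small that the real Hessian of $\rho$ is positive definite on $B$ and
$B\cap\{\rho\leqslant0\}$ lies in the image of the chart. Then
$\re z_n<\rho$ on $B\sm\{0\}$.

Let $\kappa\geqslant0$ be a smooth convex function which vanishes near $0$
and satisfies $\rho+\kappa>0$ on $\partial B$. The function $\rho+\kappa$ is
strongly convex and takes negative values, so $0$ is a regular value. The
domain $D=\{z\in B:\rho+\kappa<0\}$ has the required properties.
\end{proof}

On such domains we use Kohn's theorem \cite{K1} on the canonical solution of
$\db$. For the form stated here, see \cite[\S5.2]{CS}.

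\begin{theorem}[Kohn]\label{Kohn}
Let $D\subset\C^n$, $n\geqslant2$, be a bounded strongly pseudoconvex domain
with smooth boundary. There is a linear operator $S_D$, from the
$\db$-closed forms in $L_2^{0,1}(D)$ to $L_2(D)$, such that $\db S_Dv=v$ and
\[
\norm{S_Dv}_{W^{s+1/2}(D)}\leqslant C_s\norm{v}_{W^s(D)}
\]
for every $s\geqslant0$ and every $\db$-closed $v\in W^s(D)$.
\end{theorem}

Let now $(M,g)$ be as in Theorem \ref{main}. Choose neighborhoods
$\overline D_1,\dots,\overline D_m$ as in Lemma \ref{patch} whose interiors
$U_j$ relative to $M$ cover $\partial M$. Take real functions
$\chi_j\in C_0^\infty(U_j)$ whose sum is $1$ near $\partial M$, and set
$\chi_0=1-\chi_1-\dots-\chi_m$. Let $\psi:M\to[0,1]$ be smooth, zero near
$\partial M$ and equal to $1$ on $\supp\chi_0$. Both $\chi_0$ and $\psi$
vanish near $\partial M$ and equal $1$ outside a compact subset of $M$. Hence
\begin{equation}\label{supp}
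\text{$d\chi_0$ and $d\psi$ have compact support in $\Int M$.}
\end{equation}

Let $Z$ be the Hilbert space of $\db$-closed $(0,1)$-forms on $\Int M$ which
are square integrable for a fixed Hermitian metric, smooth on all of $M$ and
equal to $g$ on $\supp\psi$. This metric serves only to define the norm of
$Z$. The operators $S$ and $P$ below are those of Lemma \ref{hodge} for
$(\Int M,g)$.

For $v\in Z$ put $u_0=S(\psi v)$ and $u_j=S_{D_j}(v|_{D_j})$ for
$1\leqslant j\leqslant m$. Define
\begin{equation}\label{TR}
Tv=\sum_{j=0}^m\chi_ju_j,\qquad
Rv=\chi_0P(\psi v)-\sum_{j=0}^mu_j\,\db\chi_j ,
\end{equation}
each term being extended by zero.

\begin{lemma}\label{param}
We have $\db Tv=v-Rv$, and $R$ is a compact operator from $Z$ to $Z$. If
$v\in Z\cap W^s_{\rm loc}(M)$, then $Tv$ and $Rv$ are in
$W^{s+1/2}_{\rm loc}(M)$.
\end{lemma}

\begin{proof}
The identity follows from $\db u_0=\psi v-P(\psi v)$, $\chi_0\psi=\chi_0$
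and $\db u_j=v$ on $D_j$. It shows that $Rv$ is $\db$-closed, so $R$ is a
bounded operator on $Z$. Since
\[
\db(\psi v)=\db\psi\wedge v,
\]
the regularity statement follows from Lemma \ref{hodge}(a) for the terms with
$j=0$, and from Theorem \ref{Kohn} for the others.

Let $v_k\to0$ weakly in $Z$. By \eqref{supp}, Lemma \ref{hodge}(b) applies to
$\alpha_k=\psi v_k$, and it shows that $\chi_0P(\psi v_k)$ and
$S(\psi v_k)\,\db\chi_0$ tend to $0$ in norm. The remaining terms of $Rv_k$
do so because the inclusion $W^{1/2}(D_j)\subset L_2(D_j)$ is compact. Thus
$R$ is compact.
\end{proof}

\begin{lemma}\label{approx}
Let $\varphi_k\in C^\infty(M)$ be supported in a fixed compact subset of $M$,
and suppose that $\db\varphi_k\to0$ in $C^\infty(M)$. Then there are
$f_k\in A(M)$ with $f_k-\varphi_k\to0$ in $C^\infty(M)$.
\end{lemma}

\begin{proof}
Consider the Fr\'echet spaces
\[
Z^\infty=\{w\in Z:w\text{ is smooth on }M\},\qquad
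\mathscr F=\{f\in C^\infty(M):\db f\in Z\}.
\]
Their seminorms are those of $C^\infty(M)$, together with $\norm{w}_Z$ and
$\norm{\db f}_Z$ respectively. The map $\db:\mathscr F\to Z^\infty$ is
continuous and has kernel $A(M)$.

Suppose that $w\in Z^\infty$ has the form $w=v-Rv$ with $v\in Z$. Applying
Lemma \ref{param} repeatedly to $v=w+Rv$, we find that $v$ is smooth on $M$.
So is $Tv$, and $\db Tv=w$. Hence $\db\mathscr F$ contains
$Z^\infty\cap(I-R)Z$. Since $R$ is compact, $(I-R)Z$ has finite codimension
in $Z$. Therefore $\db\mathscr F$ has a finite dimensional algebraic
complement $V$ in $Z^\infty$.

By the open mapping theorem, the continuous linear bijection
\[
\big(\mathscr F/A(M)\big)\oplus V\longrightarrow Z^\infty,\qquad
([f],e)\longmapsto\db f+e,
\]
has a continuous inverse. By hypothesis $\db\varphi_k\to0$ in $Z^\infty$, so
$[\varphi_k]\to0$ in $\mathscr F/A(M)$. This means that
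$\varphi_k-f_k\to0$ in $\mathscr F$ for suitable $f_k\in A(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p\in\partial M$ and take $z$ and $D$ from Lemma \ref{patch}. Let
$\chi\in C^\infty(M)$ be equal to $1$ near $p$ and supported in the interior
of $\overline D$ relative to $M$. For $h\in\{1,z_1,\dots,z_n\}$ set
\[
\varphi_k=\chi\,h\,e^{kz_n},\qquad\text{so that}\qquad
\db\varphi_k=h\,e^{kz_n}\,\db\chi .
\]
On the compact set $\supp d\chi\subset\overline D\sm\{0\}$ we have
$\re z_n\leqslant-c<0$. The derivatives of order $\ell$ of $\db\varphi_k$ are
thus $O(k^\ell e^{-ck})$, and Lemma \ref{approx} gives $f_k\in A(M)$ with
$f_k-\varphi_k\to0$ in $C^\infty(M)$.

For $h=1$ we obtain $f_k(p)\to1$ and $f_k(q)\to0$ for every $q\ne p$. Hence
$A(M)$ separates the points of $\partial M$. For $h=z_i$ we have
$d\varphi_k(p)=dz_i$, so $df_k(p)\to dz_i$. Hence $A(M)$ contains $n$
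functions whose differentials are linearly independent over $\C$ at $p$, and
therefore near $p$.

As $\partial M$ is compact, finitely many elements of $A(M)$ form a map whose
differential is injective at every point of $\partial M$. This map is locally
injective on $\partial M$, so it separates all pairs $p\ne q$ in some open
neighborhood of the diagonal of $\partial M\times\partial M$. The remaining
pairs form a compact set, and finitely many further elements of $A(M)$
separate them. Let $F:M\to\C^N$ have all these functions as components. Then
$F|_{\partial M}$ is an injective immersion of a compact manifold, hence an
embedding. Finally, $dF_p:T_pM\to\C^N$ is injective and complex linear for
$p\in\partial M$. It therefore maps $T_p\partial M\cap J\,T_p\partial M$ onto
the maximal complex subspace of $dF_p(T_p\partial M)$, so the CR structure
induced by $\C^N$ is the given one.
\end{proof}

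\begin{remark}
Theorem \ref{Kohn} was used only inside coordinate charts, where it carries no
information about global embeddability. It applies just as well to a collar
bounded by Rossi's non-embeddable sphere. The global hypothesis enters only
through Lemma \ref{hodge}, where \eqref{key} controls the error at infinity
by a finite rank term and an integral over a compact set.
\end{remark}

\section{Manifolds with a Poincar\'e inequality at infinity}

In the applications to cusps and to Sasakian manifolds in \cite[\S\S4--5]{MY},
what is verified is a Poincar\'e inequality on the ends of $M$ away from
$\partial M$. Our method also works directly under this hypothesis.

\begin{theorem}\label{ends}
Let $M$ be a complex manifold of dimension $n\geqslant2$ whose boundary is
compact and strongly pseudoconvex, and let $g$ be a complete Hermitian metric
on $\Int M$. Suppose that for some compact neighborhood $K$ of $\partial M$
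in $M$ and some $C>0$,
\begin{equation}\label{poinc}
\norm{w}^2\leqslant C\big(\norm{\vartheta w}^2+\norm{\db w}^2\big)
\end{equation}
for all smooth $(0,1)$-forms $w$ with compact support in $E=M\sm K$. Then the
conclusion of Theorem \ref{main} holds.
\end{theorem}

Since $g$ may be altered inside $K$, only its completeness on the ends away
from $\partial M$ matters.

\begin{proof}
It is enough to construct operators $T$ and $R$ as in Lemma \ref{param}.
Adding interior coordinate balls to the $D_j$, we may assume that the $U_j$
cover $K$ and that $\chi_0$ vanishes near $K$. Then $d\chi_0$ has compact
support in $E$. We define $Z$ by a metric which is smooth on $M$ and equal to
$g$ on $E$.

Let $Y$ be the closure in $L_2^{0,0}(E)\oplus L_2^{0,2}(E)$ of the pairs
$(\vartheta w,\db w)$, with $w$ as in \eqref{poinc}. By \eqref{poinc} and the
Riesz representation theorem, each $v\in Z$ determines a pair $(u_0,b)\in Y$,
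depending linearly and boundedly on $v$, such that
\[
\langle u_0,\vartheta w\rangle+\langle b,\db w\rangle=\langle v,w\rangle
\qquad\text{for all such }w.
\]
Thus $v=\db u_0+r$ on $E$, where $r=\vartheta b$. The definition of $Y$ gives
$\db b=0$, so
\begin{equation}\label{ell2}
(\db+\vartheta)(u_0+b)=v,\qquad \db r=\vartheta r=0 .
\end{equation}
By (E1), $r$ is smooth, and $u_0\in W^{s+1}_{\rm loc}(E)$ whenever
$v\in W^s_{\rm loc}(E)$.

For real $\zeta\in C_0^\infty(E)$ we have
$\norm{\zeta r}^2=\langle b,\db(\zeta^2r)\rangle
=2\langle b,\db\zeta\wedge\zeta r\rangle$, and therefore
$\norm{\zeta r}\leqslant2\norm{\,|\db\zeta|\,b}$. By completeness there are
$\zeta_\nu\in C_0^\infty(\Int M)$ with $0\leqslant\zeta_\nu\leqslant1$,
$\zeta_\nu\to1$ pointwise and $\sup|d\zeta_\nu|\to0$. Taking
$\zeta=\chi_0\zeta_\nu$ and passing to the limit, we get
\begin{equation}\label{cacc}
\norm{\chi_0r}\leqslant2\norm{\,|\db\chi_0|\,b}.
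\end{equation}
If $v$ tends weakly to $0$ along a sequence, then $u_0$ and $b$ tend to $0$ in
$L_2$ on $\supp d\chi_0$, by \eqref{ell2} and (E2). By \eqref{cacc},
$\chi_0r$ then tends to $0$ in $L_2(E)$. Define $T$ and $R$ by \eqref{TR},
with this $u_0$ and with $r$ in place of $P(\psi v)$. The terms with
$j\geqslant1$ are unchanged, so all the assertions of Lemma \ref{param} hold.
The rest of \S3 applies as it stands.
\end{proof}

\end{document}
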